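\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{keywords}{Keywords}
\numberwithin{equation}{section}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{A short proof of Tushev's theorem on irreducible representations of minimax groups of nilpotency class 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a torsion-free minimax group of nilpotency class 2 and let $k$ be a finitely generated field with $\chr k\notin Sp(G)$. We give a short proof that every faithful irreducible representation of $G$ over $k$ is induced from a primitive irreducible representation $\psi$ of a subgroup $N$ with $N/\Ker\psi$ finitely generated. The argument is the same in all admissible characteristics. Its main tool is the ratio of the two extreme terms of a skew Laurent polynomial, which plays the part of an eigenvalue.
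\begin{keywords}
minimax groups, primitive representations, skew polynomials
\end{keywords}
\end{abstract}

\section{Introduction}

A group $G$ is \emph{minimax} if it is built from finitely many cyclic and quasi-cyclic groups by successive extensions. The number $m(G)$ of infinite groups used is its \emph{minimax length}. We write $Sp(G)$ for the set of primes $p$ for which some section of $G$ is an infinite $p$-group. The derived subgroup of $G$ is $G'$ and its centre is $Z(G)$. Our conventions are $r^g=g^{-1}rg$ and $[g,h]=g^{-1}g^h$, and modules are right modules.

Let $k$ be a field, $M$ a $kG$-module and $N$ a subgroup of $G$. We say that $M$ is \emph{induced from} $N$, or from its $kN$-submodule $V$, when
\begin{equation}\label{ind}
M=\bigoplus_t Vt,
\end{equation}
where $t$ runs through a right transversal of $N$ in $G$. We call $M$ \emph{primitive} if this happens only for $N=G$, and \emph{semiprimitive} if it happens only for subgroups of finite index. The same words apply to the representation afforded by $M$.

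Our purpose is to prove the main result of Tushev's paper \cite{T24}.

\begin{maintheorem}
Let $G$ be a torsion-free minimax group of nilpotency class $2$, and let $k$ be a finitely generated field with $\chr k\notin Sp(G)$. Every faithful irreducible representation of $G$ over $k$ is induced from a primitive irreducible representation $\psi$ of a subgroup $N$ such that $N/\Ker\psi$ is finitely generated.
\end{maintheorem}

This is the statement in the abstract of \cite{T24}. In the body of that paper, primitivity of $\psi$ is obtained in characteristic zero (Corollary 5.2.3) and the other assertions in general (Theorem 5.2.2). We prove the whole statement, assuming only that $G'$ is torsion-free (Theorem \ref{main}).

Section 2 contains elementary facts on groups and the Kummer theory needed for the centre. In Section 3 we attach to a skew Laurent polynomial $f$ an element $\mu(f)$ of an abelian group, namely the ratio of its extreme terms. The Euclidean algorithm shows that $\mu(f)$ depends only on the cyclic module defined by $f$ (Lemma \ref{euclid}). This gives a substitute for the decomposition of a module into eigenspaces (Proposition \ref{key}). In Section 4 we use it twice: to show that a group with a faithful semiprimitive irreducible module is finitely generated, and to show that the passage to smaller inducing subgroups terminates.

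No result of \cite{T24} or of its predecessors \cite{T02,T22} is used. We rely on the basic theory of skew Laurent rings and Ore localization \cite[Chapters 1 and 2]{MR}, on the structure of abelian minimax groups \cite{LR}, and on the following two classical facts.

\begin{itemize}
\item[(A)] \emph{A minimax subgroup of the multiplicative group of a finitely generated field $K$ is finitely generated.} Indeed, let $K_0$ be the algebraic closure in $K$ of the prime field. Then $K^*/K_0^*$ embeds in the free abelian group of divisors of a normal projective model of $K/K_0$. The group $K_0^*$ is finite or, by Dirichlet's unit theorem, an extension of a finitely generated group by a free abelian group.
\item[(B)] \emph{If $G$ is a finitely generated nilpotent group, $k$ is any field and $M$ is an irreducible $kG$-module, then $\End_{kG}(M)$ is algebraic over $k$.} This is Hall's Nullstellensatz; see \cite[\S 9.4]{MR}.
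\end{itemize}

The argument depends on the fact that subgroups containing the centre are normal. It does not answer Question 1.1 of \cite{T24}, on groups of higher class.

\section{Auxiliary results}

\subsection{Lemmas on groups and induced modules}

\begin{lemma}\label{groups}
Let $G$ be a minimax nilpotent group of class at most $2$ with $G'$ torsion-free, and put $Z=Z(G)$. Then:

(i) $X/Z(X)$ is torsion-free abelian for every $X\le G$;

(ii) if $Z\le X\le G$ and $X/Z$ is finitely generated, then $X'$ is free abelian of finite rank;

(iii) there is a subgroup $D\ge Z$ such that $G/D$ is free abelian of finite rank and every homomorphism from $G/Z$ to a free abelian group of finite rank is trivial on $D/Z$;

(iv) if $H\le G$ has infinite index, then $m(H)<m(G)$.
\end{lemma}

\begin{proof}
Commutators are central and multiplicative in each argument. So $[v^n,g]=[v,g]^n$, which gives (i), and $X'$ is generated by the commutators of a set generating $X$ modulo $Z$, which gives (ii). For (iii), choose $D\ge Z$ with $G/D$ free abelian of the largest possible rank. If a homomorphism as in (iii) were nontrivial on $D/Z$, intersecting its kernel with $D/Z$ would give a free abelian quotient of larger rank. For (iv), note that $m$ is additive on extensions and that one factor of the series $H\trianglelefteq HZ\trianglelefteq G$ is infinite.
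\end{proof}

\begin{lemma}\label{induced}
Let $M$ be an irreducible $kG$-module.

(i) Suppose that $M$ is induced from the $kN$-submodule $V$. Then $V$ is irreducible. If $N\le L\le G$, then $M$ is induced from the $kL$-submodule $VkL$. If $V$ is induced from a $kH$-submodule $U$, then so is $M$.

(ii) If $G$ permutes a family of nonzero subspaces of $M$ whose sum is direct, then $M$ is induced from the stabilizer of any one of them.
\end{lemma}

\begin{proof}
A proper nonzero submodule $V_0$ of $V$ would give the proper nonzero submodule $\bigoplus_tV_0t$ of $M$. The rest of (i) follows by grouping or splitting the summands in \eqref{ind}. In (ii), the sum of the subspaces in one orbit is a nonzero submodule, so it equals $M$.
\end{proof}

\subsection{Fields generated by minimax multiplicative groups}

The next lemma is a special case of Kneser's theorem \cite{Kn}. The proposition after it is the part we need of the results on abelian groups in \cite{Se} and \cite[Theorem 3.1.4]{T24}. We prove both.

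\begin{lemma}\label{kneser}
Let $\pi$ be a finite set of primes and let $K$ be a field containing a root of unity of order $\prod_{p\in\pi}p^2$. Let $C\ge K^*$ be a multiplicative subgroup of an extension field, with $C/K^*$ a $\pi$-group. Then a transversal of $K^*$ in $C$ is linearly independent over $K$.
\end{lemma}

\begin{proof}
We may assume that $C/K^*$ is finite and nontrivial. A transversal spans $K(C)$, so it suffices to prove $[K(C):K]=|C:K^*|$, which we do by induction on the index. Choose $x\in C\setminus K^*$ and $p\in\pi$ with $x^p\in K$. Then $E=K(x)$ is cyclic of degree $p$ over $K$. Let $\sigma$ generate its Galois group.

We claim that $C\cap E^*=K^*\langle x\rangle$. Otherwise there are $y\in E^*\setminus K^*\langle x\rangle$ and $\ell\in\pi$ with $y^\ell\in K^*\langle x\rangle$. As $y^{\ell p}\in K$, the element $\eta=\sigma(y)/y$ satisfies $\eta^{\ell p}=1$, and so lies in $K$. Hence $y=\sigma^p(y)=\eta^py$, that is, $\eta^p=1$. Therefore $\eta=\sigma(x^i)/x^i$ for some $i$, and $yx^{-i}\in K$, a contradiction.

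Thus $|E^*C:E^*|=|C:K^*|/p$, and we apply the inductive hypothesis to $E$ and $E^*C$.
\end{proof}

\begin{proposition}\label{kummer}
Let $F=k(Z)$, where $k$ is a finitely generated field and $Z$ is a minimax subgroup of $F^*$ with $\chr k\notin Sp(Z)$. There is a finitely generated subgroup $Z_0\le Z$ such that, whenever $Z_0\le Z_1\le Z$, a transversal of $Z_1$ in $Z$ is a basis of $F$ over $k(Z_1)$.
\end{proposition}

\begin{proof}
Choose a finitely generated subgroup $Y\le Z$ such that $Z/Y$ is a direct product of finitely many quasi-cyclic groups. Let $\pi$ be the set of primes involved, so that $\chr k\notin\pi$. In an algebraic closure of $F$, let $K$ be generated by $k(Y)$ and a root of unity of order $\prod_{p\in\pi}p^2$. By (A), the group $Z_0=Z\cap K^*$ is finitely generated.

By Lemma \ref{kneser} with $C=K^*Z$, a transversal of $Z_0$ in $Z$ is linearly independent over $K$, hence over $k(Z_0)$. Since $Z$ is algebraic over $k(Z_0)$, it follows that for every $Z_1$ between $Z_0$ and $Z$ a transversal of $Z_0$ in $Z_1$ is a basis of $k(Z_1)$ over $k(Z_0)$. Multiplying it by a transversal of $Z_1$ in $Z$ gives a transversal of $Z_0$ in $Z$, that is, a basis of $F$ over $k(Z_0)$. The assertion follows.
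\end{proof}

\section{On induced modules over twisted group algebras}

Throughout this section we assume the following.
\begin{itemize}
\item[$(*)$] $G$ is a minimax nilpotent group of class at most $2$ with $G'$ torsion-free, $Z=Z(G)$, $k$ is a field, and $M$ is a faithful irreducible $kG$-module.
\end{itemize}

\subsection{Leading terms and rings of quotients}

The image of $kZ$ lies in the centre of the division ring $\End_{kG}(M)$. Let $F$ be the subfield it generates. As $M$ is faithful, we may write $Z\le F^*$ and $F=k(Z)$. Then $M$ is an irreducible module over
\[
R=F\otimes_{kZ}kG .
\]
Any transversal of $Z$ in $G$ is an $F$-basis of $R$, and $F^*G$ is a group of units of $R$ with $F^*G/F^*\cong G/Z$. The nonzero summands in the expression of $r\in R$ in such a basis are the \emph{terms} of $r$.

For $Z\le X\le G$, let $R_X$ be the $F$-span of $X$. This subring is invariant under conjugation by $G$, and $R=\bigoplus_tR_Xt$ is a grading of $R$ by $G/X$. A right ideal is \emph{graded} if it contains the homogeneous components of its elements. This holds, in particular, if it is generated by elements of the identity component.

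\begin{lemma}\label{graded}
Let $H$ be a normal subgroup of $G$ and let $R=\bigoplus_tPt$ be a grading by $G/H$ whose identity component $P$ contains $k$ and $H$.

(i) If $\ann_R(a)$ is graded for some $0\ne a\in M$, then $M$ is induced from $H$.

(ii) If $M=\bigoplus_tVt$ for a $P$-submodule $V$, then $\ann_R(a)$ is graded for all $a\in V$.
\end{lemma}

\begin{proof}
In (i), $M\cong R/\ann_R(a)$, so $M=\bigoplus_t(aP)t$. In (ii), $aPt\subseteq Vt$ for every $t$.
\end{proof}

Fix a total order on the torsion-free abelian group $G/Z$. For $0\ne r\in R$, let $\lambda(r)\in F^*G$ be the term of $r$ whose image in $G/Z$ is largest. Then
\begin{equation}\label{lead}
\lambda(rs)=\lambda(r)\lambda(s),\qquad \lambda(r^g)=\lambda(r)^g\quad(g\in G),
\end{equation}
and $R$ is a domain. If $X/Z$ is finitely generated, then $R_X$ is an iterated skew Laurent extension of $F$, so it is Noetherian. In general $R_X$ is a directed union of Noetherian domains, so it is an Ore domain. Let $Q$ be the division ring of quotients of $R$, and $Q_X\subseteq Q$ that of $R_X$. The rule $\lambda(rs^{-1})=\lambda(r)\lambda(s)^{-1}$ extends $\lambda$ to $Q^*$. The extension satisfies \eqref{lead} and maps $Q_X^*$ into $F^*X$.

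Let $Z\le B\le G$. As $G$ normalizes $Q_B$, the sum $S_B=\sum_{g\in G}gQ_B$ is a subring of $Q$. Taking common denominators, we see that its elements have the form $r\beta^{-1}$ with $r\in R$ and $0\ne\beta\in R_B$. So $S_B$ is the right ring of quotients of $R$ with respect to $R_B\setminus\{0\}$, and $S_B=\bigoplus_ttQ_B$ over a transversal of $B$ in $G$. If $G/B$ is free abelian of finite rank, then $S_B$ is an iterated skew Laurent extension of $Q_B$ and is Noetherian.

We call $M$ \emph{$B$-torsion-free} if $a\beta\ne0$ whenever $0\ne a\in M$ and $0\ne\beta\in R_B$. In that case $M$ embeds in
\[
W_B=M\otimes_RS_B .
\]
This is a right vector space over $Q_B$ on which $G$ acts semilinearly. Subspaces of $W_B$ and their dimensions are always taken over $Q_B$.

\begin{lemma}\label{local}
Suppose that $M$ is $B$-torsion-free. Then:

(i) the only nonzero $G$-invariant subspace of $W_B$ is $W_B$;

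(ii) if $G$ permutes a family of nonzero subspaces of $W_B$ whose sum is direct, then $M$ is induced from the stabilizer of any one of them.
\end{lemma}

\begin{proof}
Every element of $W_B$ has the form $a\beta^{-1}$ with $a\in M$ and $0\ne\beta\in R_B$. So every nonzero subspace meets $M$ nontrivially. Intersect with $M$, and use the irreducibility of $M$ for (i) and Lemma \ref{induced}(ii) for (ii).
\end{proof}

\subsection{An invariant of skew Laurent polynomials}

Let $Z\le B\le G$, let $x\in G$ have infinite order modulo $B$, and put
\[
X=B\langle x\rangle,\qquad T=\bigoplus_{i\in\mathbb Z}x^iQ_B\subseteq S_B,\qquad \Gamma=F^*X/X' .
\]
The group $\Gamma$ is abelian, and $G$ acts by conjugation on both $T$ and $\Gamma$. For $f=\sum_{i=m}^nx^iq_i\in T$ with $q_m,q_n\ne0$, define
\[
\deg f=n-m,\qquad \mu(f)=\lambda(x^nq_n)\,\lambda(x^mq_m)^{-1}X'\in\Gamma .
\]
Division with remainder shows that every right ideal of $T$ is principal, that $\dim_{Q_B}T/fT=\deg f$, and that every nonzero element of $T/fT$ has a representative of degree less than $\deg f$.

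The highest part $x^nq_n$ of a product is the product of the highest parts of the factors, and the same holds for the lowest parts. Since $\Gamma$ is abelian, \eqref{lead} gives
\begin{equation}\label{mu}
\mu(fh)=\mu(f)\mu(h),\qquad \mu(f^g)=\mu(f)^g\quad(g\in G).
\end{equation}
It is also clear from the definition that
\begin{equation}\label{shape}
\mu(f)=cvX'\quad\text{for some } c\in F^*,\ v\in x^{\deg f}B .
\end{equation}
The coset $vZ$ is determined by $\mu(f)$, and $v\notin B$ when $\deg f>0$.

\begin{lemma}\label{euclid}
If $f,h\in T$ are nonzero and $T/fT\cong T/hT$, then $\mu(f)=\mu(h)$.
\end{lemma}

\begin{proof}
We use induction on $\deg h$. If $\deg h=0$, then $\deg f=0$ and both values are $1$. Otherwise, an isomorphism sends $1+fT$ to $u+hT$ with $u\ne0$ and $\deg u<\deg h$. Surjectivity means that $uT+hT=T$. The annihilator of $u+hT$ is $fT$, so $uT\cap hT=ufT$. In particular $uf=hw$ for some $w\ne0$, and
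\[
T/uT\cong hT/(uT\cap hT)=hT/hwT\cong T/wT .
\]
By induction $\mu(u)=\mu(w)$. Now cancel in $\mu(u)\mu(f)=\mu(h)\mu(w)$.
\end{proof}

Thus $\mu(U)=\mu(f)$ is well defined for every $T$-module $U\cong T/fT$ with $f\ne0$. When $B=Z$ and $f=x-c$, it records the eigenvalue $c$, and part (ii) below is the familiar argument with eigenspaces of $x$.

\begin{proposition}\label{key}
Suppose that $M$ is $B$-torsion-free but not $X$-torsion-free, and put $W=W_B$.

(i) $W$ is a sum of finite-dimensional simple $T$-modules.

(ii) There is $v\in X\setminus B$ such that $M$ is induced from the subgroup $\{g\in G\mid [v,g]\in X'\}$.

(iii) Suppose that $\dim W<\infty$. Let $L_1\ge L_2\ge\cdots$ be subgroups containing $Z$ such that, for each $i$, the module $M$ is induced from an $R_{L_i}$-submodule $V_i$. Then $\bigcap_iL_i$ contains an element of $X\setminus B$.
\end{proposition}

\begin{proof}
(i) Some $0\ne a\in M$ is annihilated by a nonzero element of $R_X\subseteq T$. So $aT$ is finite-dimensional and contains a simple $T$-module $U$. Each $Ug$, for $g\in G$, is a simple $T$-module of the same dimension, and $W=\sum_gUg$ by Lemma \ref{local}(i).

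(ii) For $\gamma\in\Gamma$, let $W(\gamma)$ be the sum of the simple $T$-submodules $U$ of $W$ with $\mu(U)=\gamma$. Each $W(\gamma)$ is a sum of isotypic components of $W$, and no component occurs for two values of $\gamma$. So the sum of the $W(\gamma)$ is direct.

If $\ann_T(u)=fT$, then $\ann_T(ug)=f^gT$. Hence $W(\gamma)g=W(\gamma^g)$ by \eqref{mu}. Choose $\gamma$ with $W(\gamma)\ne0$. By Lemma \ref{local}(ii), $M$ is induced from the stabilizer of $\gamma$. By \eqref{shape}, $\gamma=cvX'$ with $v\in X\setminus B$. Since $(cv)^g=cv[v,g]$, the stabilizer is the stated subgroup.

(iii) Choose $0\ne a_i\in V_i$ and write $\ann_T(a_i)=f_iT$. Then $f_i\ne0$ and $\deg f_i>0$. Multiplying on the right by a common denominator, we may assume that $f_i\in R_X$.

Consider the grading of $R$ by $G/L_i$. A nonzero homogeneous component of $f_i$ annihilates $a_i$, by Lemma \ref{graded}(ii). It lies in $R_X$ and has degree at most $\deg f_i$, so it also generates $f_iT$. We may therefore assume that $f_i$ is homogeneous. Now $\mu(f_i)$ is represented by a ratio of two terms of $f_i$, and so
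\[
\mu(a_iT)=\mu(f_i)=c_iv_iX'\quad\text{with } c_i\in F^*,\ v_i\in L_i\cap(X\setminus B).
\]
By (i), $W$ is a semisimple $T$-module of finite length, so it has only finitely many submodules up to isomorphism. Hence one coset $vZ$ equals $v_iZ$ for infinitely many $i$. The element $v\in X\setminus B$ then lies in every $L_i$.
\end{proof}

\section{On irreducible representations of minimax groups of nilpotency class 2}

Harper \cite{Ha} showed that finitely generated nilpotent groups can have infinite-dimensional primitive irreducible representations. For finitely generated fields of characteristic zero, Tushev proved in \cite{T02} that a minimax group of class 2 with a faithful primitive irreducible representation is finitely generated. For the same fields, he proved in \cite{T22} that irreducible representations of finitely generated nilpotent groups are induced from primitive ones. These papers work with commutative invariants of a module, obtained by reduction modulo suitably chosen ideals. The proof in \cite{T24} combines such invariants with Krull dimension, stabilizers of injective hulls, and control theorems of Segal \cite{Se} and Roseblade \cite{Ro}.

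We keep several ideas of \cite{T24}: the subgroup $D$, the choice of a torsion relation of least rank, the Noetherian localization in Proposition \ref{modcentre}, and the reduction at the start of the proof of Theorem \ref{main}. Propositions \ref{kummer} and \ref{key} replace the machinery just listed, including the appeal to \cite{T22}. Theorem \ref{fg} corresponds to \cite[Theorem 5.1.5]{T24}. That intermediate result is stated there for a wider class of groups, and we prove only the case that the Main Theorem requires.

The invariant $\mu$ also has precedents. The computation in Lemma \ref{euclid} belongs to Ore's theory of similar polynomials \cite{Ore}. One can view $\mu$ as a leading-term version of the order of a torsion module over a skew Laurent ring (see \cite{Fr}), and it is related to Newton polytopes of Dieudonn\'e determinants \cite{Ki}. Extreme coefficients, and the alternative between being induced and having finite rank that appears in Theorem \ref{prim}, occur in the work of Brookes and Groves on quantum tori (see \cite{BG}).

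Whenever $(*)$ is assumed below, we use the notation of Section 3.

\subsection{Semiprimitive irreducible representations}

\begin{lemma}\label{tf}
Assume $(*)$, with $M$ semiprimitive, and let $D$ be as in Lemma \ref{groups}(iii). Then $M$ is $D$-torsion-free.
\end{lemma}

\begin{proof}
Suppose not. Choose $Z<X\le D$, with $X/Z$ finitely generated and of least possible rank, such that $M$ is not $X$-torsion-free. Choose $Z\le B<X$ with $X/B$ infinite cyclic. If $X$ is not abelian, we can and do take $B\ge Z(X)$, by Lemma \ref{groups}(i). By minimality, $M$ is $B$-torsion-free.

By Proposition \ref{key}(ii) and semiprimitivity, there is $v\in X\setminus B$ for which $\{g\mid[v,g]\in X'\}$ has finite index $n$ in $G$. So $gZ\mapsto[v,g]^n$ is a homomorphism from $G/Z$ to $X'$, a free abelian group of finite rank. It is trivial on $D/Z$. As $G'$ is torsion-free, $v$ centralizes $D$, and hence $v\in Z(X)$.

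If $X$ is not abelian, this gives $v\in B$. If $X$ is abelian, then $X'=1$, so $[v,g]^n=1$ for all $g\in G$ and $v\in Z\le B$. Both cases contradict $v\notin B$.
\end{proof}

\begin{proposition}\label{modcentre}
Assume $(*)$, with $M$ semiprimitive. Then $G/Z$ is finitely generated.
\end{proposition}

\begin{proof}
Let $0\ne a\in M$ and $I=\ann_R(a)$. As $S_D$ is Noetherian, there is a finitely generated right ideal $J\subseteq I$ of $R$ with $JS_D=IS_D$. Choose $X\ge Z$ such that $X/Z$ is finitely generated, $G/X$ is torsion, and $R_X$ contains generators of $J$. Then $J$ is graded for the grading by $G/X$. We show that $I$ is graded too.

Let $r\in I$. Then $r\delta\in J$ for some $0\ne\delta\in R_D$. As $G/X$ is torsion, $\delta\in R_Y$ for a subgroup $Y$ containing $D\cap X$ with finite index. The ring $R_Y$ is a free right module of finite rank over the Ore domain $R_{D\cap X}$. So there is a nontrivial relation $\sum_{i\ge0}\delta^ic_i=0$ with $c_i\in R_{D\cap X}$. After cancelling a power of $\delta$, we have $0\ne c_0\in\delta R$, and hence $rc_0\in J$.

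If $r'$ is a homogeneous component of $r$, then $r'c_0$ is one of $rc_0$, because $c_0\in R_X$. So $r'c_0\in J$ and $ar'c_0=0$. Since $c_0\in R_D$, Lemma \ref{tf} gives $ar'=0$, as required.

By Lemma \ref{graded}(i), $M$ is induced from $X$. Thus $X$ has finite index in $G$, and $G/Z$ is finitely generated.
\end{proof}

\begin{theorem}\label{fg}
Assume $(*)$, with $M$ semiprimitive, $k$ finitely generated and $\chr k\notin Sp(G)$. Then $G$ is finitely generated.
\end{theorem}

\begin{proof}
By Proposition \ref{modcentre}, $R$ is Noetherian. So for $0\ne a\in M$ the right ideal $I=\ann_R(a)$ is finitely generated. Let $Z_0$ be as in Proposition \ref{kummer}. Since $F=k(Z)$, we can choose a finitely generated subgroup $H\ge Z_0$ with $G=HZ$, so large that the $k(H\cap Z)$-span $P$ of $H$ contains generators of $I$. Note that $H$ is normal in $G$.

A transversal of $Z$ in $G$ chosen inside $H$ is both an $F$-basis of $R$ and a $k(H\cap Z)$-basis of $P$. Proposition \ref{kummer} therefore gives $R=\bigoplus_tPt$, where $t$ runs through a transversal of $H\cap Z$ in $Z$. This is a grading by $G/H$ in which $I$ is graded. By Lemma \ref{graded}(i), $M$ is induced from $H$. So $H$ has finite index, and $G$ is finitely generated.
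\end{proof}

\subsection{Primitive irreducible representations}

The next theorem holds over an arbitrary field.

\begin{theorem}\label{prim}
Assume $(*)$, with $M$ semiprimitive and $G$ finitely generated. Then $M$ is induced from a primitive module of a subgroup of $G$.
\end{theorem}

\begin{proof}
By Lemma \ref{induced}(i), it suffices to find a minimal subgroup from which $M$ is induced. Suppose instead that there is an infinite chain $N_1>N_2>\cdots$ with $M$ induced from a $kN_i$-submodule $U_i$ for each $i$. Every $N_i$ has finite index in $G$.

\emph{Step 1: adding the centre.} As $Z$ is finitely generated, (B) shows that $F=k[Z]$ has finite degree over $k$. Let $0\ne a\in U_i$, and let $z$ run through a transversal of $Z\cap N_i$ in $Z$. The elements $az\in aF$ lie in distinct summands $U_iz$, so they are linearly independent over $k$. Hence $|ZN_i:N_i|\le[F:k]$, and the subgroups $L_i=ZN_i$ have unbounded index in $G$.

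The module $M$ is induced from $V_i=U_ikL_i$, which is an $R_{L_i}$-module because $F=k[Z]$. The finitely generated abelian group $G/\bigcap_iL_i$ is infinite. So there are $H\ge\bigcap_iL_i$ and $x\in G$ such that $G/H$ is infinite cyclic, generated by $xH$. Let $B$ be maximal subject to $Z\le B\le H$ and $M$ being $B$-torsion-free, and put $W=W_B$.

\emph{Step 2: $W$ is finite-dimensional.} If $y\in H$ and $U$ is a finite-dimensional subspace of $W$, then $\sum_{j\in\mathbb Z}Uy^j$ is finite-dimensional. This is clear if $y$ has finite order modulo $B$. Otherwise it follows from the maximality of $B$ and Proposition \ref{key}(i), applied to $B\langle y\rangle$.

Start with a one-dimensional subspace and apply this operation for each of finitely many generators of $H$ in turn. The generators commute up to factors from $Z\subseteq Q_B$, so invariance under the earlier ones is retained. We obtain a nonzero finite-dimensional $H$-invariant subspace. Let $U$ be such a subspace of least dimension.

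The subspaces $Ux^j$ are minimal nonzero $H$-invariant subspaces, and $G$ permutes them. If the sum $\sum_{j\in\mathbb Z}Ux^j$ were direct, Lemma \ref{local}(ii) would show that $M$ is induced from $H$, which has infinite index. So for some $n\ge1$ the subspace $Ux^n$ meets $U^*=U+Ux+\dots+Ux^{n-1}$ nontrivially, and therefore lies in it. Then $U^*x\subseteq U^*$, with equality by dimension. Thus $U^*$ is $G$-invariant, and $W=U^*$ by Lemma \ref{local}(i).

\emph{Step 3: the contradiction.} Put $X=B\langle x\rangle$. For $0\ne a\in M$ the elements $ax^j$ are linearly dependent over $Q_B$, by Step 2. Clearing denominators shows that $M$ is not $X$-torsion-free. By Proposition \ref{key}(iii), some element of $X\setminus B$ lies in $\bigcap_iL_i\le H$. This is impossible, since $X\cap H=B$.
\end{proof}

The following theorem contains the Main Theorem.

\begin{theorem}\label{main}
Let $G$ be a minimax nilpotent group of class at most $2$ with $G'$ torsion-free, and let $k$ be a finitely generated field with $\chr k\notin Sp(G)$. Every faithful irreducible representation $\varphi$ of $G$ over $k$ is induced from a primitive irreducible representation $\psi$ of a subgroup $N$ such that $N/\Ker\psi$ is finitely generated.
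\end{theorem}

\begin{proof}
Let $M$ afford $\varphi$. Among the subgroups from which $M$ is induced, choose $L$ with $m(L)$ least, and let $V$ be an inducing $kL$-submodule. By Lemmas \ref{groups}(iv) and \ref{induced}(i), $V$ is irreducible and semiprimitive.

Let $C$ be the kernel of the action of $L$ on $V$. The group $C\cap Z(G)$ acts trivially on every summand $Vt$ of $M$, so it is trivial. As $L'\le Z(G)$, it follows that $(L/C)'\cong L'$ is torsion-free. Thus $L/C$ and $V$ satisfy $(*)$, and $Sp(L/C)\subseteq Sp(G)$. By Theorem \ref{fg}, $L/C$ is finitely generated. By Theorem \ref{prim}, $V$ is induced from a primitive module $U$ of a subgroup $N/C$ of $L/C$.

Let $\psi$ be the representation of $N$ on $U$. By Lemma \ref{induced}(i), $\varphi$ is induced from $\psi$ and $\psi$ is irreducible. If $U$ is induced from a subgroup $N_1\le N$, then $N_1$ is the stabilizer of a subspace of $U$. Hence $C\le N_1$, and the primitivity of $U$ over $N/C$ gives $N_1=N$. So $\psi$ is primitive. Finally, $N/\Ker\psi$ is a quotient of a subgroup of the finitely generated nilpotent group $L/C$, so it is finitely generated.
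\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} C. J. B. Brookes and J. R. J. Groves, Representations of the quantum torus and applications to finitely presented groups, arXiv:0711.2466.

\bibitem{Fr} S. Friedl, Reidemeister torsion, the Thurston norm and Harvey's invariants, arXiv:math/0508648.

\bibitem{Ha} D. L. Harper, Primitive irreducible representations of nilpotent groups, \emph{Math. Proc. Cambridge Philos. Soc.} 82 (1977), 241--247.

\bibitem{Ki} D. Kielak, The Bieri--Neumann--Strebel invariants via Newton polytopes, arXiv:1802.07049.

\bibitem{Kn} M. Kneser, Lineare Abh\"angigkeit von Wurzeln, \emph{Acta Arith.} 26 (1975), 307--308.

\bibitem{LR} J. C. Lennox and D. J. S. Robinson, \emph{The Theory of Infinite Soluble Groups}, Clarendon Press, Oxford, 2004.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, Chichester, 1987.

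\bibitem{Ore} O. Ore, Theory of non-commutative polynomials, \emph{Ann. of Math.} 34 (1933), 480--508.

\bibitem{Ro} J. E. Roseblade, Prime ideals in group rings of polycyclic groups, \emph{Proc. London Math. Soc.} (3) 36 (1978), 385--447.

\bibitem{Se} D. Segal, On the group rings of abelian minimax groups, \emph{J. Algebra} 237 (2001), 64--94.

\bibitem{T02} A. V. Tushev, On primitive representations of minimax nilpotent groups, \emph{Math. Notes} 72 (2002), 117--128.

\bibitem{T22} A. V. Tushev, Primitive irreducible representations of finitely generated nilpotent groups, arXiv:2207.02471.

\bibitem{T24} A. V. Tushev, Irreducible representations of certain nilpotent groups of finite rank, arXiv:2412.00398.

\end{thebibliography}

\end{document}
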